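\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{twr}{Theorem}
\newtheorem{lem}[twr]{Lemma}
\newtheorem{prop}[twr]{Proposition}

\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\bm{\mathbf{m}}
\def\bn{\mathbf{n}}
\def\red{\operatorname{red}}
\newenvironment{pf}[1]{\medskip\noindent{\sc Proof} (#1).}{\hfill$\square$\medskip}

\begin{document}

\title[Generic Hermite interpolation without computer]{Generic Hermite interpolation on the plane\\ without computer calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumnicki proved that plane curves with generic singularities of order at most $m$ form a space of the expected dimension once the number of singularities of some order $k\le 12$ exceeds an explicit bound. His proof rests on a large computer calculation. We give a short, self-contained proof of this theorem, with the same bound and with no computer. The restriction $k\le 12$ disappears.
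\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\K$ is a field of characteristic zero and $\N=\{0,1,2,\dots\}$. A polynomial $f\in\K[x,y]$ has \emph{multiplicity at least $\mu$} at a point if all its derivatives of order less than $\mu$ vanish there. This amounts to $\binom{\mu+1}{2}$ linear conditions. The generic Hermite interpolation problem asks when such conditions, imposed at generic nodes on polynomials of degree at most $d$, have maximal rank.

Alexander and Hirschowitz \cite{AH} showed that the rank is maximal if the multiplicities are bounded and the nodes are numerous enough. Dumnicki \cite{D1} gave an explicit bound, under the assumption that many nodes share a multiplicity not exceeding $13$. He reduces the problem to finitely many initial cases and settles them by computer. For multiplicity $13$ the program runs through more than $7\cdot10^7$ diagrams and evaluates about $2\cdot 10^4$ determinants. The classifications of special systems with multiplicities at most $7$ \cite{Y} or $11$ \cite{DJ}, and with equal multiplicities at most $42$ \cite{D2}, also use computers. For nodes all of the same multiplicity $e$, Ciliberto and Miranda \cite{CM2} treated $e\le12$, and Ro\'e \cite{R} proved for every $e$ that $4e^2$ nodes suffice.

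We prove the following statement. For $k\le12$ it is the main theorem of \cite{D1} (Theorem 1 there).

\begin{twr}\label{curvethm}
Let $0\le k\le m$. Let $\Gamma_{d,p_0,\dots,p_m}$ be the space of polynomials of degree at most $d$ which, for each $j=0,\dots,m$, have multiplicity at least $j+1$ at $p_j$ generic points. If
$$p_k>\max\left\{6(m+1),\ \frac{4(m+1)(2m+1)}{(k+1)(k+2)}\right\},$$
then
$$\dim\Gamma_{d,p_0,\dots,p_m}=\max\left\{0,\ \frac{(d+1)(d+2)}{2}-\sum_{j=0}^m p_j\frac{(j+1)(j+2)}{2}\right\}.$$
\end{twr}

In particular, for every $e$, more than $6e$ generic nodes of multiplicity $e$ give the expected dimension in all degrees. The exact thresholds for small multiplicities computed in \cite{D1} are not considered here.

The idea is as follows. Reducing a diagram of monomials one node at a time is easy until very near the end, and the computer is needed only because the count of conditions leaves no room for a loss there. We create room beforehand. Four nodes of multiplicity $e$ can be traded for one node of multiplicity $2e$, which imposes $e$ conditions fewer, or of multiplicity $2e+1$, which imposes $e+1$ conditions more. Trading $e-1$ quadruples gives two problems, each with a margin of about $e^2$. A crude reduction solves both.

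The tools have earlier sources. The collision of four nodes goes back to \'Evain \cite{E}. Proposition \ref{trade} is a form, with additional nodes and as an inequality, of an argument of Buckley and Zompatori \cite{BZ}, and its transversality step is a case of \cite[Proposition 3.1]{CM1}. Pushing monomials along parallel lines is a standard degeneration (compare \cite{Y} and the compressions in \cite{I}), and our diagrams and reductions are modelled on those of \cite{D1}. The new point is to use the collision as a source of margin for the reduction, so that no initial cases remain. None of the cited results is assumed.

Section 2 treats the collision, sections 3 and 4 the diagrams and their reductions. Theorem \ref{curvethm} is proved in section 5, and section 6 works out an example.

\section{Generically correct problems.}

For a finite set $D\subset\N^2$ let $V_D$ be the span of the monomials $x^iy^j$ with $(i,j)\in D$. For a list $\bm=(m_1,\dots,m_r)$ of positive integers put $\ell(\bm)=\sum\binom{m_i+1}{2}$. We write $e^{\times q}$ for $q$ entries equal to $e$. Let $h(D;\bm)$ be the minimum, over distinct points $P_1,\dots,P_r\in\K^2$, of the dimension of
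$$\{f\in V_D:\ f\text{ has multiplicity at least $m_i$ at $P_i$ for all $i$}\}.$$
This number does not depend on the order of $\bm$, and it is nondecreasing in $D$. As in \cite{D1}, the problem $(\bm,D)$ is \emph{generically correct} if $\#D=\ell(\bm)$ and $h(D;\bm)=0$.

We use \emph{semicontinuity} in one form only: if the entries of a matrix are polynomials in some parameters, then its rank is maximal on a nonempty Zariski open set. In particular $h(D;\bm)$ is attained on a nonempty open set of tuples of nodes. As $\K$ is infinite, finitely many such minima can be attained simultaneously.

\begin{prop}\label{trade}
For all $D$, $\bm$, $e\ge1$ and $q\ge0$,
$$h(D;e^{\times4q},\bm)\le\max\big\{h(D;(2e)^{\times q},\bm)-qe,\ \ h(D;(2e+1)^{\times q},\bm)\big\}.$$
\end{prop}

The geometry is all in the case $q=1$.

\begin{lem}\label{four}
$h(D;e^{\times4},\bm)\le\max\{h(D;2e,\bm)-e,\ h(D;2e+1,\bm)\}$.
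\end{lem}

\begin{pf}{Proposition \ref{trade}}
Put $h_i=h(D;(2e+1)^{\times i},(2e)^{\times(q-i)},\bm)$. Applying Lemma \ref{four} $q$ times gives
$$h(D;e^{\times4q},\bm)\le\max_{0\le i\le q}\big(h_i-(q-i)e\big).$$
Fix generic nodes. For $I\subset\{1,\dots,q\}$ let $U_I\subset V_D$ be defined by multiplicity $2e+1$ at the nodes indexed by $I$, multiplicity $2e$ at the rest of the first $q$ nodes, and multiplicities $\bm$ at the others. Then $\dim U_I=h_{\#I}$. For distinct $a,b\notin I$, the subspaces $U_{I\cup\{a\}}$ and $U_{I\cup\{b\}}$ of $U_I$ intersect in $U_{I\cup\{a,b\}}$. Hence $2h_{i+1}-h_{i+2}\le h_i$. So the sequence $h_i-(q-i)e$ is convex, and its maximum is attained at $i=0$ or $i=q$.
\end{pf}

\begin{pf}{Lemma \ref{four}}
Choose nodes $P,P_1,\dots,P_r$ attaining both minima on the right. Let $W\subset V_D$ be defined by the conditions $\bm$ at $P_1,\dots,P_r$, and let $W_\mu\subset W$ consist of the elements of multiplicity at least $\mu$ at $P$. The Taylor terms of degree $2e$ at $P$ of the elements of $W_{2e}$ form a space $A\cong W_{2e}/W_{2e+1}$ of binary forms.

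We first choose coordinates. Dehomogenize $A$ to a space of polynomials in one variable. The Wronskian of a basis is nonzero, so at a suitable point the first $\dim A$ Taylor coefficients are independent functionals on $A$. Therefore there are affine coordinates $u,v$ centred at $P$ such that the forms in $A$ divisible by $u^e$ make up a space of dimension $\max\{0,\dim A-e\}$. For $\lambda\in\K$ let $B_\lambda$ be the span of the linearly independent forms
$$u^{2(e-i)}(2uv+\lambda v^2)^i,\qquad 0\le i\le e.$$
The space $B_0$ consists of all forms of degree $2e$ divisible by $u^e$. By semicontinuity we can fix $\lambda\ne0$ with
$$\dim(A\cap B_\lambda)\le\max\{0,\dim A-e\}.$$
Put $w=u+\lambda v$. Then $u,w$ are coordinates and $w^2-u^2=\lambda(2uv+\lambda v^2)$, so $B_\lambda$ is spanned by the forms $u^{2(e-i)}w^{2i}$.

Now we let the four nodes $(u,w)=(\pm t,\pm t)$ collide. By division with remainder, every polynomial has a unique expansion
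$$f=\sum_{a,b\in\{0,1\}}\ \sum_{i,j\ge0}c_{abij}\,u^aw^b(u^2-t^2)^i(w^2-t^2)^j,$$
where $c_{abij}$ is linear in $f$ and polynomial in $t$. Let $J_t\subset\K[x,y]$ be defined by $c_{abij}=0$ for $i+j<e$. For $t\ne0$ the elements of $J_t$ have multiplicity at least $e$ at the four nodes. All polynomials with this property form a subspace of codimension $4\binom{e+1}{2}$, by the Chinese remainder theorem. This is also the codimension of $J_t$, so the two spaces coincide.

For $t=0$ we get the ideal $J_0=(u^2,w^2)^e$. An element of $W\cap J_0$ lies in $W_{2e}$, and its term of degree $2e$ lies in $A\cap B_\lambda$. For generic $t$ the four nodes differ from the $P_i$, and semicontinuity gives
\begin{align*}
h(D;e^{\times4},\bm)\le\dim(W\cap J_t)&\le\dim(W\cap J_0)\\
&\le\dim W_{2e+1}+\max\{0,\dim A-e\}.
\end{align*}
The last expression equals $\max\{\dim W_{2e+1},\ \dim W_{2e}-e\}$.
\end{pf}

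\section{Interpolation on the plane.}

Put $T_\mu=\{(i,j)\in\N^2:i+j<\mu\}$. \emph{Row} $j$ of a finite set $D\subset\N^2$ consists of its elements with second coordinate $j$. Let $a_c=a_c(D)$ be the number of elements of $D$ on the \emph{diagonal} $i+j=c$. We define two sets of the same cardinality as $D$. The set $D^{\leftarrow}$ is obtained by pushing all rows to the left: a row with $N$ elements becomes $(0,j),\dots,(N-1,j)$. The set
$$D^{\downarrow}=\{(i,j)\in\N^2: j<a_{i+j}(D)\}$$
is obtained by pushing all diagonals down.

\begin{lem}\label{push}
For all $D$, $\bm$ and $\mu\ge1$:
\begin{enumerate}
\item $h(D;\mu,\bm)\le h(D\setminus T_\mu;\bm)$,
\item $h(D;\bm)\le h(D^{\leftarrow};\bm)$,
\item $h(D;\bm)\le h(D^{\downarrow};\bm)$.
\end{enumerate}
\end{lem}

\begin{pf}{Lemma \ref{push}}
For (1), put the node of multiplicity $\mu$ at the origin.

For (2), let $(\alpha_1,j),\dots,(\alpha_N,j)$ be row $j$ of $D$. The matrix $\big[\binom{\alpha_l}{i}\big]$, where $0\le i<N$ and $1\le l\le N$, is row equivalent to a Vandermonde matrix and so is invertible. Hence the span of the $x^{\alpha_l}$ has a basis $f_{0j},\dots,f_{N-1,j}$ with $f_{ij}\equiv(x-1)^i$ modulo $(x-1)^N$. The expressions $t^{-i}f_{ij}(1+tx)y^j$ are polynomials in $t,x,y$. For $t\ne0$ they form a basis of the image of $V_D$ under the affine substitution $x\mapsto1+tx$. For $t=0$ they are the monomials $x^iy^j$ with $(i,j)\in D^{\leftarrow}$. Fix nodes attaining $h(D^{\leftarrow};\bm)$ and apply semicontinuity in $t$.

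For (3), let $\varphi(i,j)=(j,i+j)$. The substitution $x\mapsto y$, $y\mapsto xy$ maps $V_D$ onto $V_{\varphi(D)}$. It is an automorphism of the torus $xy\ne0$, which contains the generic nodes, so $\varphi$ does not change $h$. Since $\varphi(D^{\downarrow})=\varphi(D)^{\leftarrow}$, the claim follows from (2).
\end{pf}

A \emph{diagram of height $H\ge0$} is a set of the form
$$D=\{(i,j)\in\N^2: j<H,\ i+j<b_j\},\qquad b_0\ge b_1\ge\dots\ge b_H=H,$$
with integers $b_j$. It contains $T_H$. For example, order the monomials by degree, and those of equal degree by the exponent of $y$. The exponents of the first $N$ monomials form a diagram, which we denote by $D_N$.

Call $E$ a \emph{Ferrers set} if its rows are pushed to the left and have nonincreasing lengths. Then $E^{\downarrow}$ is a diagram. Indeed, if $E$ misses $N\ge1$ elements of one diagonal, it misses at least $N+1$ elements of the next. So if $H$ is the first $c$ with $a_c\le c$, we have $H\ge a_H\ge a_{H+1}\ge\cdots$, and we can take for $b_j$ the first $c\ge H$ with $a_c\le j$.

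For a finite set $D$ and $\nu\ge1$ we count the nonempty, incomplete diagonals with at most $\nu$ elements:
$$s_\nu(D)=\#\big\{c:\ 0<a_c(D)\le\min\{c,\nu\}\big\}.$$
This number is nondecreasing in $\nu$, and $s_\nu(D^{\downarrow})=s_\nu(D)$. Also $s_\nu(D_N)\le1$. In a diagram of height $H$ the diagonals $c<H$ are complete, while $a_c=\#\{j<H:b_j>c\}\le H$ for $c\ge H$. Therefore a diagram satisfies
\begin{equation}\label{steps}
s_\nu(D)=b_0-b_{\min\{\nu,H\}}
\end{equation}
and
\begin{equation}\label{small}
\#D\le\binom{\mu}{2}+(\mu-1)\,s_\nu(D)\qquad\text{whenever }H<\mu\le\nu.
\end{equation}

\section{Reductions.}

A diagram $D$ is \emph{$\mu$-reducible} if its height is at least $\mu$. Its \emph{$\mu$-reduction} is then
$$\red_\mu D=\big((D\setminus T_\mu)^{\leftarrow}\big)^{\downarrow}.$$

\begin{lem}\label{red}
Let $D$ be a $\mu$-reducible diagram and $D'=\red_\mu D$. Then $D'$ is a diagram with $\#D-\binom{\mu+1}{2}$ elements, and $h(D;\mu,\bm)\le h(D';\bm)$ for every $\bm$. Moreover:
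\begin{enumerate}
\item $s_\nu(D')\le\max\{s_\nu(D),\mu\}$ for all $\nu\ge\mu$,
\item $s_\mu(D')\le\max\{s_\mu(D)-1,\mu\}$.
\end{enumerate}
\end{lem}

\begin{pf}{Lemma \ref{red}}
Let $H\ge\mu$ be the height of $D$, so that $T_\mu\subset D$, and put $E=(D\setminus T_\mu)^{\leftarrow}$. For $j\le H$, row $j$ of $E$ has $b_j-\max\{j,\mu\}$ elements. Thus $E$ is a Ferrers set and $D'=E^{\downarrow}$ is a diagram. The inequality for $h$ follows from Lemma \ref{push}.

Row $j$ of $E$ is given by $i+j<b'_j$, where $b'_j=b_j-\max\{\mu-j,0\}$. Let $\nu\ge\mu$ and $g=\min\{\nu,H\}$, so $g\ge\mu$. Let $\alpha$ be the least and $\beta$ the greatest of $b'_0,\dots,b'_g$. For $j>g$ we have $b'_j\le b'_g$, so the diagonals $c\ge\beta$ of $E$ are empty. For $c<\alpha$ the set $E$ contains $(c-j,j)$ for all $j\le\min\{c,g\}$. Here $\min\{c,g\}=\min\{c,\nu\}$, because $g=H$ implies $c<b'_H=H\le\nu$. So $a_c(E)>\min\{c,\nu\}$ for $c<\alpha$. Consequently
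$$s_\nu(D')=s_\nu(E)\le\beta-\alpha.$$
For $i<j\le g$ we have $b'_j-b'_i\le\mu$ and, by \eqref{steps},
$$b'_i-b'_j\le b_i-b_j\le s_\nu(D).$$
This proves (1). If $\nu=\mu$, then $j\le\mu$ and $b'_i-b'_j=b_i-b_j-(j-i)\le s_\mu(D)-1$. This proves (2).
\end{pf}

\section{Main results.}

\begin{twr}\label{main}
Let $e\ge1$ and $\tau=\binom{e+1}{2}$. Let $L$ and $n$ be integers with
$$L\ge2e+1,\qquad n\ge L+3,\qquad n\tau\ge(L-1)^2+e^2.$$
Suppose that all entries of $\bm$ are at most $L$ and that at least $n+4(e-1)$ of them are equal to $e$. Then the problem $(\bm,D_{\ell(\bm)})$ is generically correct.
\end{twr}

\begin{pf}{Theorem \ref{main}}
Put $D=D_{\ell(\bm)}$ and $q=e-1$. Write $\bm=(\bm',e^{\times4q},e^{\times n})$, and let $\bn$ be either of the lists
$$\bn^-=(\bm',(2e)^{\times q},e^{\times n}),\qquad \bn^+=(\bm',(2e+1)^{\times q},e^{\times n}).$$
Put $\chi=\#D-\ell(\bn)$. Since $\binom{2e+1}{2}=4\tau-e$ and $\binom{2e+2}{2}=4\tau+e+1$,
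$$\chi=qe=e(e-1)\ \text{ for }\bn^-,\qquad \chi=1-e^2\ \text{ for }\bn^+.$$
By Proposition \ref{trade} it suffices to show that $h(D;\bn)\le\max\{\chi,0\}$ in both cases.

Reduce $D$ by the entries of $\bn$, from left to right, for as long as possible. Let $G$ be the diagram reached and $\bn'$ the list of unused entries. By Lemma \ref{red},
$$h(D;\bn)\le h(G;\bn'),\qquad \#G=\chi+\ell(\bn'),$$
and all diagrams along the way satisfy $s_L\le L$. If $\bn'$ is empty, then $h(G;\bn')=\#G=\chi$ and we are done. So assume that $G$ has height less than the first entry $\mu$ of $\bn'$.

\smallskip
\emph{Step 1. The entry $\mu$ is one of the last $n$ entries of $\bn$.} Otherwise
$$\#G\ge1-e^2+\binom{\mu+1}{2}+n\tau>\binom{\mu+1}{2}+(L-1)^2,$$
whereas \eqref{small} gives
$$\#G\le\binom{\mu}{2}+(\mu-1)L<\binom{\mu+1}{2}+(\mu-1)(L-1).$$
This is impossible, as $\mu\le L$. Hence $\bn'=(e^{\times r})$ with $1\le r\le n$, and $G$ has height less than $e$.

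\smallskip
\emph{Step 2. We have $s_e(G)\le e$.} Just before the last $n$ entries we had $s_e\le s_L\le L\le n-3$. Since then $n-r$ reductions by $e$ have been made, so Lemma \ref{red}(2) gives $s_e(G)\le\max\{e,r-3\}$. If $s_e(G)\le r-3$, then \eqref{small} gives
$$\#G\le\binom e2+(e-1)(r-3)\le(r-2)\tau.$$
But $\#G\ge1-e^2+r\tau=(r-2)\tau+e+1$, a contradiction.

\smallskip
\emph{Step 3. Conclusion.} By Step 2 and \eqref{small} we have $\#G<\tau+e(e-1)$. As $\#G=\chi+r\tau$ with $r\ge1$, this excludes $\bn=\bn^-$. Thus $\bn=\bn^+$ and $\#G=(r-2)\tau+e+1$. It remains to show that $h(G;e^{\times r})=0$, which we do with Lemma \ref{push}.

If $r=1$, then $\#G\le1$, so $G\subset T_e$ and $h(G;e)=0$.

If $r=2$, then $\#G=e+1$. A diagram meeting a diagonal meets all the earlier ones, so $G\setminus T_e$ has at most one element. A monomial does not vanish at a generic point, so $h(G;e,e)\le h(G\setminus T_e;e)=0$.

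Let $r\ge3$. The diagram $G$ has at most $e-1$ rows, and $b_0\le2e-1$ by Step 2 and \eqref{steps}. So each row of $G\setminus T_e$ has at most $e-1$ elements, and $(G\setminus T_e)^{\leftarrow}$ lies in the square $Q=\{0,\dots,e-2\}^2$. A nonempty diagonal $c$ of $Q$ has at most $2e-3-c$ elements. Hence $Q^{\downarrow}$ lies in $R=\{(i,j):i+2j<2e\}$. Finally $(R\setminus T_e)^{\leftarrow}=T_e$. Therefore
$$h(G;e^{\times r})\le h(G;e,e,e)\le h(Q;e,e)\le h(R;e,e)\le h(T_e;e)=0,$$
as required.
\end{pf}

\begin{pf}{Theorem \ref{curvethm}}
Let $\bm$ be the list of all the multiplicities. Put
$$e=k+1,\qquad M=m+1,\qquad L=\max\{M,2e+1\},\qquad n=p_k-4(e-1).$$
With $\tau=\binom{e+1}{2}$, the hypothesis says that $p_k>6M$ and $p_k\tau>2M(2M-1)$. Since $e\le M$, we get $n\ge2M+5\ge L+3$.

If $L=2e+1$, then $n\ge2e+5$ and $(2e+5)(e+1)>10e$ give
$$n\tau>5e^2=(L-1)^2+e^2.$$
Otherwise $L=M>2e+1$. Then $p_k>12e$, so $n>\frac23p_k$ and
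$$n\tau>\tfrac43M(2M-1)\ge2M^2>(L-1)^2+e^2.$$
In both cases Theorem \ref{main} applies. So, at generic nodes, the $\ell(\bm)$ conditions form a basis of the dual space of $V_D$, where $D=D_{\ell(\bm)}$.

The polynomials of degree at most $d$ form the space $V_{T_{d+1}}$, and one of the sets $T_{d+1}$ and $D$ contains the other. If $T_{d+1}\subset D$, then $\Gamma_{d,p_0,\dots,p_m}=0$. If $D\subset T_{d+1}$, the conditions are independent on $V_{T_{d+1}}$, and the dimension is $\#T_{d+1}-\ell(\bm)$. This is the stated formula.
\end{pf}

\section{An example.}

The following illustration is not needed for the proofs. Take thirteen nodes of multiplicity $2$, the smallest case of Theorem \ref{curvethm} with $k=m=1$. Here $e=2$, $L=5$ and $n=9$. We describe diagrams by the lengths of their rows, so that $D_{39}=(9,8,7,5,4,3,2,1)$. Unlabelled arrows are $2$-reductions. For $\bn^-=(4,2^{\times9})$ we get
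\begin{align*}
D_{39}&\xrightarrow{4}(8,7,6,5,3)\to(8,7,5,4,2)\to(7,6,5,3,2)\to(7,5,4,3,1)\\
&\to(6,5,3,2,1)\to(5,4,3,2)\to(5,4,2)\to(4,3,1)\to(3,2)\to(2),
\end{align*}
so $h(D_{39};\bn^-)\le2$. For $\bn^+=(5,2^{\times9})$ we get
\begin{align*}
D_{39}&\xrightarrow{5}(8,7,6,3)\to(8,6,4,3)\to(6,5,4,3)\to(6,5,3,1)\\
&\to(5,4,2,1)\to(4,3,2)\to(4,2)\to(2,1)\to\varnothing,
\end{align*}
so $h(D_{39};\bn^+)=0$. Lemma \ref{four} now gives $h(D_{39};2^{\times13})\le\max\{2-2,0\}=0$.

\end{document}
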